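\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\zero}{\mathbf{0}}

\title{Catalysis of topological order and its entanglement cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite-depth quantum circuits assisted by a catalyst, namely a second lattice state which takes part in the circuit and is handed back unchanged. We show that intrinsic topological order can be created in this way from a product state: the toric code, the Levin--Wen models, the X-cube model and Haah's cubic code all have pure catalysts of bounded on-site dimension. In two dimensions we determine the price. Our catalyst for a string-net has entropy $O(L\log L)$ in a square of side $L$, and every catalyst, pure or mixed, which changes the topological entanglement entropy has mutual information at least of this order. As a consequence, no state obeying an area law is a catalyst for a non-trivial string-net.
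\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In~\cite{JP}, Jonathan and Plenio discovered that an impossible transformation of quantum states may become possible in the presence of an auxiliary state, even though the latter must be returned intact. Such \emph{catalysts} now appear throughout quantum information theory, see the review~\cite{LWN}. The basic impossible transformation of many-body physics is the creation of topological order. A local circuit needs a depth proportional to the system size to prepare the toric code from a product state~\cite{BHV}, and obstructions of this kind are what is meant by a quantum phase~\cite{CGW}.

The two subjects were brought together by Stephen, Nandkishore and Zhang~\cite{SNZ}. They call a state $\chi$ a many-body catalyst for the transformation $\psi_0\to\psi_1$ if a circuit $U$ of finite depth satisfies
\begin{equation}\label{eq:cat}
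 U(\psi_0\otimes\chi)=\psi_1\otimes\chi .
\end{equation}
It is essential that $\chi$ lives on the same lattice, with a bounded number of spins per site. Imposing a symmetry on the gates, they constructed catalysts for a large family of symmetry protected phases. Their method requires that a quantum cellular automaton maps $\psi_0$ to $\psi_1$, so it does not create anyons. They also recall that two double semion layers are equivalent to one double semion layer and one toric code~\cite{SSC}, in which case a gapped catalyst turns one topological order into another of the same total quantum dimension. To our knowledge it has remained open whether a catalyst can create intrinsic topological order from a product state. There is a natural reason to doubt it. By repeating~\eqref{eq:cat} one would draw any number of toric codes from a single layer of finite spins.

In this work we show that this is nevertheless possible, and we find the entanglement which it requires in two dimensions. We give the results informally here, with precise versions in the main text. The first, Theorem~\ref{thm:A}, concerns states with an exact entanglement renormalization scheme~\cite{Vidal,EV,SM}. In such a scheme, a circuit builds the state from at most $b$ states living on a lattice which is coarser by a factor $\lambda$, and the same is true of each of these in turn.

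\begin{thmalpha}\label{A}
Let $d\geq2$. If a state $\psi$ on $\Z^d$ has a renormalization scheme with $b<\lambda^{d-1}$, then it can be prepared exactly from a product state by a finite-depth circuit with a catalyst. The catalyst is pure if $\psi$ is.
\end{thmalpha}

The toric code and the Levin--Wen models have $b=1$, and the standard fracton models have $d=3$ and $\lambda=b=2$. The catalyst holds infinitely many unfinished copies of $\psi$, and the circuit advances each of them by one step. This is a version of the passage from many copies to a catalyst in~\cite{DFLY}, and of the Eilenberg swindle used for invertible states in~\cite{KitaevSRE}. The new difficulty is to fit infinitely many copies into finite spins. They fit because a copy which is far from completion is very dilute.

The second result, Theorem~\ref{thm:B}, measures the entanglement of this catalyst.

\begin{thmalpha}\label{B}
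In a cube of side $L$, the catalyst of Theorem~\ref{A} has entropy $O(L^{d-1})$ if $b<\lambda^{d-2}$, and $O(L^{d-1}\log L)$ if $b=\lambda^{d-2}$.
\end{thmalpha}

For a string-net in the plane this exceeds the area law by a logarithm. The third result, Theorem~\ref{thm:C}, shows that the logarithm cannot be avoided. It makes no assumption on the structure of the catalyst, which need not be pure, homogeneous or clustering.

\begin{thmalpha}\label{C}
Let $\psi_0,\psi_1$ be states on $\Z^2$ obeying a strict area law with topological entanglement entropies $\gamma_0,\gamma_1$. If~\eqref{eq:cat} holds for a circuit of range $r$, then the mutual information in $\chi$ between a square of side $L=2^k$ and its complement is on average at least
\[
 \frac{|\gamma_1-\gamma_0|}{160\,r}\,L\log_2\frac{L}{10\,r}.
\]
\end{thmalpha}

The proof has two ingredients. One is an extension of the lower bound on topological entanglement entropy of Kim, Levin, Lin, Ranard and Shi~\cite{KLLRS}. It implies that a catalyst has topological entropy of order $\ell$ at every length scale $\ell$. The other is a sum rule, valid for every state, which bounds the topological entropies of all scales together by the coefficient of the area law. Combining the three theorems gives Corollary~\ref{cor:D}.

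\begin{coralpha}\label{D}
For the toric code and every other non-trivial Levin--Wen model, the smallest possible growth of the mutual information of a catalyst is of order $L\log L$. In particular, no thermal state of a finite-range Hamiltonian is a catalyst.
\end{coralpha}

By the area law recently announced in~\cite{OAI}, unique gapped ground states in the plane are excluded as well. Thus topological order disappears when one forces cancellation in the monoid of all states under stacking, but its total quantum dimension survives if only area law states may be cancelled. We work with exact circuits, and we make no claim about chiral phases, for which no exact renormalization scheme is known.

We close with the examples in Section~\ref{sec:examples}. They include finite gauge theories, which in three or more dimensions do have catalysts obeying the area law.

\section{Setting}

\subsection{Spin systems, states, and circuits}

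A \emph{spin system} is the quasi-local algebra $\A$ obtained by attaching a Hilbert space of uniformly bounded dimension to each site of $\Z^d$. We write $\A(X)$ for the observables in $X$. Distances are measured in the maximum norm, and $X^{+R}$ is the set of sites within distance $R$ of $X$. Each site has a distinguished unit vector, and $\zero$ denotes the corresponding product state, on whichever system is required. The tensor product of two systems, or of two states, always means that they are stacked on the same lattice.

A \emph{layer} is the automorphism given by conjugation with a family of local unitaries, the \emph{gates}, whose supports are disjoint and of uniformly bounded diameter. A \emph{circuit} $U$ is a finite composition of layers. Its \emph{depth} is the number of layers, and its \emph{range} $r$ is the sum over the layers of the largest diameter of a gate. Hence $U^{\pm1}(\A(X))\subset\A(X^{+r})$. We write $U\omega=\omega\circ U^{-1}$ for the action on states. Commuting gates of bounded diameter, with boundedly many of them meeting each site, can be sorted into finitely many layers, and so they also define a circuit.

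The von Neumann entropy of $\omega$ in a finite region $X$ is $S(X)_\omega$. We use the same notation for any \emph{subsystem}, meaning a unital full matrix subalgebra of local observables. For commuting subsystems we put
\[
 S(A|B)=S(AB)-S(B),\qquad I(A:C|B)=S(A|B)-S(A|BC),
\]
and $I(A:C)$ is the case of trivial $B$. Strong subadditivity~\cite{LR} states that $I(A:C|B)\geq0$. It implies that $S(A|B)$ decreases when $B$ is enlarged, that $I(A:C|B)$ increases when $A$ or $C$ is enlarged, and that $X\mapsto S(X)$ is \emph{submodular}:
\[
 S(X\cup Y)+S(X\cap Y)\leq S(X)+S(Y).
\]
For finite $X$, let $I(X:X^c)$ be the supremum of $I(X:Y)$ over finite $Y\subset X^c$. It is at most $2S(X)$.

If $Q$ is a box with sides at most $s$, then
\begin{equation}\label{eq:incremental}
 |S(Q)_{U\omega}-S(Q)_\omega|\leq Cs^{d-1},
\end{equation}
where $C$ depends only on $d$, the range and the on-site dimension. Indeed, both $\A(Q)$ and $U^{-1}(\A(Q))$ contain the algebra of the box shrunk by $r$, and both are contained in $\A(Q^{+r})$.

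\subsection{Catalysts}

\begin{defn}[\cite{SNZ}]
Let $\psi_0,\psi_1$ be states of the same spin system. A state $\chi$ of another spin system \emph{catalyses} $\psi_0\to\psi_1$ if there is a circuit $U$ with $U(\psi_0\otimes\chi)=\psi_1\otimes\chi$. If $\psi_0=\zero$, we call $\chi$ a \emph{catalyst for} $\psi_1$.
\end{defn}

\begin{rem}\label{rem:phase}
The same $\chi$ catalyses $\psi_1\to\psi_0$, by means of $U^{-1}$. It also catalyses $V_0(\psi_0\otimes\zero)\to V_1(\psi_1\otimes\zero)$ for any circuits $V_0,V_1$, by means of $V_1UV_0^{-1}$. Our results therefore depend on $\psi_0,\psi_1$ only up to circuits and ancillas, apart from the value of the range.
\end{rem}

\subsection{Renormalizable states}

For an integer $\lambda\geq2$, let $\delta_\lambda\psi$ be the state obtained from $\psi$ by moving the content of each site $x$ to $\lambda x$ and leaving the other sites empty. The next definition describes an exact branching MERA in the sense of~\cite{EV}. All systems in it consist of qudits of one fixed dimension $q$.

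\begin{defn}\label{def:scheme}
A \emph{$(\lambda,b)$-scheme} for $\psi$ consists of a constant $m$, a set $\caT$ of finite words in the letters $1,\dots,b$ which contains the empty word and is closed under taking prefixes, and states $\psi_w$ and circuits $V_w$ for $w\in\caT$, such that $\psi_\emptyset=\psi$ and
\begin{equation}\label{eq:scheme}
 V_w\Big(\bigotimes_{i\,:\,wi\in\caT}\delta_\lambda\psi_{wi}\ \otimes\ \zero\Big)=\psi_w\otimes\zero .
\end{equation}
Each $V_w$ has depth and range at most $m$, and acts on a system with at most $m$ qudits per site.
\end{defn}

No translation invariance is assumed, and the circuits may differ from scale to scale. If $\psi$ is pure, then so is every $\psi_w$, because the factors of a pure product state are pure.

\begin{rem}
Some restriction on $b$ is to be expected in Theorem~\ref{A}. By~\eqref{eq:incremental} and the additivity of the entropy, any state which has a catalyst obeys the area law $S(Q)\leq Cs^{d-1}$. The regime in which a branching MERA is guaranteed to do so is $b<\lambda^{d-1}$, see~\cite{EV}.
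\end{rem}

\subsection{Topological entropy}

A finite set $X\subset\Z^2$ is \emph{regular} if no $2\times2$ block meets it in exactly two diagonally opposite sites. The union of the unit squares centred at the sites of a regular set is bounded by disjoint simple closed curves, and we denote their number by $n(X)$. Let $\partial X$ be the set of lattice edges with exactly one endpoint in $X$.

\begin{defn}\label{def:tee}
A state $\psi$ on $\Z^2$ has \emph{topological entropy} $\gamma$ if there are real numbers $\alpha_e$ such that
\begin{equation}\label{eq:strict}
 S(X)_\psi=\sum_{e\in\partial X}\alpha_e-\gamma\,n(X)\qquad\text{for all regular }X.
\end{equation}
\end{defn}

This is the strict area law of~\cite{KP,LW06}. The state $\zero$ has topological entropy $0$, and topological entropies add under stacking.

\section{Construction of catalysts}

In this section $C$ denotes constants which depend only on $d$, $\lambda$, $m$ and $q$.

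\subsection{Pipelines}

We first reduce the construction of a catalyst to a packing problem.

\begin{lem}\label{lem:pipeline}
Let $\Psi_t$, $t=0,1,2,\dots$, be states of systems of qudits $\B_t$. Assume that
\begin{enumerate}
\item the total number of qudits at a site, summed over all $t$, is uniformly bounded;
\item there are circuits $u_t$ on $\B_{t+1}\otimes\B_t$, of depth and range bounded uniformly in $t$, with $u_t(\Psi_{t+1}\otimes\zero)=\zero\otimes\Psi_t$.
\end{enumerate}
Let $\B'_t$ be a copy of $\B_t$. Then the state $\chi=\bigotimes_{t\geq1}(\Psi_t\otimes\zero)$ of $\bigotimes_{t\geq1}(\B_t\otimes\B'_t)$ is a catalyst for $\Psi_0$.
\end{lem}

\begin{proof}
By (i), the infinite tensor product is a spin system. Let $\B'_0$ be the system on which $\Psi_0$ is to be prepared. Apply $u_t$ to $\B_{t+1}\otimes\B'_t$, for all $t\geq0$ simultaneously. These circuits act on disjoint sets of qudits, and only boundedly many of them involve any given site, so together they form a circuit. Afterwards each $\B_t$ with $t\geq1$ is in the state $\zero$, and each $\B'_t$ with $t\geq0$ is in the state $\Psi_t$. Now swap $\B_t$ with $\B'_t$ for all $t\geq1$. This on-site operation restores $\chi$ and leaves $\Psi_0$ on $\B'_0$.
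\end{proof}

We shall take $\Psi_t$ to be the state $t$ steps before the end of a local procedure which prepares $\psi$ and has been running forever. Condition (i) then says that each site is visited a bounded number of times in the whole history. A qudit which waits is counted again at each step, so the qudits must be kept moving.

\subsection{Routing the renormalization circuit}

Fix a $(\lambda,b)$-scheme with $b<\lambda^{d-1}$. We begin by allotting to each word its own family of lattice lines, where a \emph{line} is always parallel to a coordinate axis. In the plane, the use of separate lines for separate scales also appears in the layout of hierarchical decoders in~\cite[Section~7.5]{SBL}.

The $j$-th \emph{digit} of $x\in\Z^d$ is the vector in $\{0,\dots,\lambda-1\}^d$ which multiplies $\lambda^{j-1}$ in the $\lambda$-adic expansion of $x$. Exactly $\lambda^{d-1}$ such vectors have coordinate sum divisible by $\lambda$, and each of these is determined by any $d-1$ of its coordinates. As $b<\lambda^{d-1}$, we can pick $b$ distinct \emph{non-zero} ones, $c_1,\dots,c_b$. For a word $w=w_1\cdots w_k$ let
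\[
 P_w=\{x\in\Z^d:\text{the first $k$ digits of $x$ are }c_{w_1},\dots,c_{w_k},\text{ and digit $k+2$ is }0\},
\]
and let $\caL_w$ be the set of lines meeting $P_w$. Note that $P_w$ is a Cartesian product of $d$ subsets of $\Z$.

\begin{lem}\label{lem:lines}
Every line belongs to $\caL_w$ for at most two words $w$.
\end{lem}

\begin{proof}
A line is specified by its $d-1$ constant coordinates. Let $y_1,y_2,\dots$ be the digits of this $(d-1)$-tuple, and suppose that the line is in $\caL_w$ with $|w|=k$. By the choice of the $c_i$, the digits $y_1,\dots,y_k$ are non-zero and determine $w$. Moreover $y_{k+2}=0$. The first vanishing digit therefore has position $k+1$ or $k+2$, which leaves two possible values of $k$.
\end{proof}

The sites of the lattice on which $V_w$ acts will be called \emph{labels}, to distinguish them from physical positions. For $|w|=k$, the \emph{home} of the label $x$ is
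\[
 \eta_w(x)=\sum_{j=1}^k\lambda^{j-1}c_{w_j}+\lambda^{k+2}\lfloor x/\lambda^2\rfloor ,
\]
with integer parts taken coordinatewise. It lies within distance $\lambda^{k+2}$ of $\lambda^kx$. Its digits $k+1$ and $k+2$ vanish, so
\begin{equation}\label{eq:homes}
 \eta_w(x)\in P_w,\qquad \eta_{wi}(x)\in P_w\qquad\text{for all $x$ and $i$.}
\end{equation}

Let $y,y'\in P_w$ be at $\ell^1$-distance at most $T$. We define a \emph{trip} of duration $T$ from $y$ to $y'$ as follows. The qudit first walks out and back along a line through $y$. It then changes its coordinates to those of $y'$, one coordinate after the other, and it waits for one step if parity demands it. The length of the first excursion is chosen so that there are exactly $T$ steps. All corners of this path are in the product set $P_w$, so the qudit stays on the lines of $\caL_w$. It occupies each site at most four times.

\begin{thm}[Theorem~\ref{A}]\label{thm:A}
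Let $d\geq2$ and let $\psi$ have a $(\lambda,b)$-scheme with $b<\lambda^{d-1}$. Then $\psi$ has a catalyst $\chi$, which is pure if $\psi$ is pure.
\end{thm}

\begin{proof}
The preparation of $\psi$ runs through stages $\dots,2,1,0$. Stage $k$ starts with the product of the states $\psi_{w}$ with $|w|=k+1$, and ends with the product of those with $|w|=k$, in both cases with all qudits at their homes. Adding empty layers, we assume that every $V_w$ has depth $m$. The following is done for all $w\in\caT$ of length $k$ at the same time.
\begin{enumerate}
\item Each qudit of each $\psi_{wi}$, with label $x$ say, receives the new label $\lambda x$ and makes a trip from $\eta_{wi}(x)$ to $\eta_w(\lambda x)$.
\item The ancillas on the left-hand side of~\eqref{eq:scheme} are created at their homes.
\item The layers of $V_w$ are carried out in order. For each gate of a layer we choose one label in its support, and all qudits of the gate make a trip to the home of that label. The gate is applied there, and the qudits make a trip back. A qudit which is not involved in the layer makes two trips from its home to itself.
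\item The qudits which are in the state $\zero$ on the right-hand side of~\eqref{eq:scheme} are removed.
\end{enumerate}
By~\eqref{eq:homes}, all trips join points of $P_w$, and these points are at distance at most $C\lambda^k$. We can therefore give all trips of stage $k$ the same duration $C_0\lambda^k$, for a sufficiently large integer $C_0$. After stage $0$, a final step moves each qudit from $\eta_\emptyset(x)$ to $x$, over a distance at most $\lambda^2$.

Number the steps backwards from the end. Let $\B_t$ consist of the qudits which are present $t$ steps before the end, at the positions which they then occupy, and let $\Psi_t$ be their state. Then $\Psi_0=\psi$. Each step is a move over a bounded distance, an on-site unitary, or the creation or removal of qudits in the state $\zero$. Let $u_t$ swap every qudit of $\B_{t+1}$ that is not removed with the corresponding qudit of $\B_t$, and then apply the on-site unitary if there is one. This gives $u_t(\Psi_{t+1}\otimes\zero)=\zero\otimes\Psi_t$.

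It remains to check condition (i) of Lemma~\ref{lem:pipeline}, which also bounds the depth of $u_t$. Fix a site $y$. By Lemma~\ref{lem:lines}, the $d$ lines through $y$ belong to the families of at most $2d$ words. Let $w$ be one of them and let $k=|w|$. During stage $k$, a qudit with label $x$ stays within distance $C\lambda^k$ of $\lambda^kx$. Hence at most $C$ of the qudits handled for $w$ ever reach $y$. Each of them makes at most $2m+1$ trips and takes part in at most $m+2$ other steps, so it occupies $y$ at most $C$ times. The final state $\Psi_0$ adds at most $m$ qudits. This proves (i), and Lemma~\ref{lem:pipeline} provides the catalyst.

If $\psi$ is pure, then all $\psi_w$ are pure, and hence so are all $\Psi_t$ and $\chi$.
\end{proof}

One consequence is that no finite additive invariant of all pure states can detect these topological orders.

\begin{cor}
Let $f$ be a real function on the pure states of all spin systems on $\Z^d$ which is additive under stacking and invariant under circuits. Then $f(\psi)=f(\zero)$ for every pure $\psi$ as in Theorem~\ref{thm:A}.
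\end{cor}

\begin{proof}
We have $f(\zero)+f(\chi)=f(\psi)+f(\chi)$.
\end{proof}

\subsection{Entanglement of the catalyst}

\begin{thm}[Theorem~\ref{B}]\label{thm:B}
Let $\chi$ be the catalyst constructed above, let $Q$ be a cube of side $L$, and let $\kappa=\lfloor\log_\lambda L\rfloor$. Then
\[
 S(Q)_\chi\leq C\,L^{d-1}\sum_{k=0}^{\kappa}\Big(\frac{b}{\lambda^{d-2}}\Big)^k .
\]
\end{thm}

\begin{proof}
We start with the usual area law for a branching MERA~\cite{EV}. Consider, for all $w$, the states which arise in~\eqref{eq:scheme} after any number of layers of $V_w$. Let $\sigma(s)$ be the supremum of their entropies in boxes of labels with sides at most $s$. Then $\sigma(1)\leq m\log q$, and~\eqref{eq:incremental} gives
\[
 \sigma(\lambda^j)\leq C\lambda^{j(d-1)}+b\,\sigma(\lambda^{j-1}).
\]
Since $b<\lambda^{d-1}$, it follows that $\sigma(s)\leq Cs^{d-1}$.

Now $S(Q)_\chi=\sum_{t\geq1}S(Q)_{\Psi_t}$. Consider a time in a stage $k\leq\kappa$, and a word $w$ of length $k$. The labels $x$ with $\lambda^kx\in Q$ form a box with sides at most $2L/\lambda^k$. The qudits with these labels are the qudits located in $Q$, up to at most $C(L/\lambda^k)^{d-1}$ exceptions near the boundary. The word $w$ thus contributes at most $C(L/\lambda^k)^{d-1}$ to the entropy. There are at most $b^k$ words and $C\lambda^k$ times in this stage, whose total contribution is therefore at most $CL^{d-1}(b/\lambda^{d-2})^k$.

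In the stages $k>\kappa$, all qudits lie on lines whose first $\kappa+1$ digits are obtained from some of the $c_i$ by deleting a coordinate. As $L<\lambda^{\kappa+1}$, at most $d\,b^{\kappa+1}$ such lines meet $Q$. These stages together therefore place at most $Cb^\kappa L$ qudits in $Q$. Finally, $b^\kappa L\leq L^{d-1}(b/\lambda^{d-2})^\kappa$ because $\lambda^\kappa\leq L$.
\end{proof}

\subsection{Translation invariance and finite volumes}

The catalyst above is not translation invariant. If mixed catalysts are allowed, this can be repaired.

\begin{prop}\label{prop:TI}
In Theorem~\ref{thm:A}, assume that $\psi$ is translation invariant and that only finitely many different gates occur in the circuits $V_w$, up to translation. Then $\psi$ has a translation invariant catalyst, for a circuit which commutes with all translations.
\end{prop}

\begin{proof}
Add qudits in the state $\zero$ so that all sites of the catalyst have the same dimension. The circuit $U$ uses finitely many gates up to translation. Anchor each gate at a site of its support. Then $U$ is described by a configuration $p$ over a finite alphabet, where $p(x)$ lists the gate anchored at $x$, if any, for each layer. Add to each site a register with an orthonormal basis indexed by this alphabet.

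For a site $x$ and a layer $j$, define a gate $g_{x,j}$ controlled by the registers near $x$. It applies the gate listed for $(x,j)$, provided its support is disjoint from that of every other gate listed for layer $j$, and otherwise it does nothing. For fixed $j$ the $g_{x,j}$ commute and are translates of each other. Applying them for each $j$ in turn defines a circuit $\widetilde U$ which commutes with translations.

The equation $\widetilde U(\zero\otimes\widetilde\chi)=\psi\otimes\widetilde\chi$ is solved by $\chi$ stacked with the basis state $p$. Its solutions form a convex, weak-$*$ compact and translation invariant set. Any cluster point of the averages of a solution over growing cubes is a translation invariant solution.
\end{proof}

\begin{rem}
In~\cite{SNZ}, catalysts are defined for finite systems of growing size. The proof of Theorem~\ref{thm:A} applies on tori of side $\lambda^K$, with depth, range and on-site dimension independent of $K$. One ends the scheme at words of length $K-k_0$ for a fixed $k_0\geq2$. The corresponding states live on boundedly many labels, and each of them is prepared by a single gate. Trips wind around the torus a bounded number of times, so the count of visits changes only by a constant factor. For the Levin--Wen models this covers every vector in the degenerate ground space.
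\end{rem}

\section{Violation of the area law}

We now take $d=2$ and turn to arbitrary catalysts.

\subsection{Topological entropy of a stacked state}

An \emph{$\ell$-annulus} is a translate of $[0,3\ell)^2\setminus[\ell,2\ell)^2$. It consists of eight blocks of side $\ell$. An \emph{$\ell$-array} consists of $M$ such annuli and finitely many further rectangles, any two of these objects being at distance more than $\ell$. We divide an array into three regions:
\begin{itemize}
\item $A$ is the union of the left and right middle blocks of the annuli;
\item $C$ is the union of their top and bottom middle blocks;
\item $B$ is the union of their corner blocks and of the further rectangles.
\end{itemize}
No lattice edge joins $A$ to $C$. Hence, if $\psi$ has topological entropy $\gamma$, the edge terms in~\eqref{eq:strict} cancel in the conditional mutual information, and counting boundary curves gives
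\begin{equation}\label{eq:LW}
 I(A:C|B)_\psi=2\gamma M .
\end{equation}

The next lemma shows that this value cannot be lowered by stacking with an arbitrary state and applying a circuit. For one annulus and no stacked state it is the bound of~\cite{KLLRS}, from which we take the device of undoing the circuit inside $A$ and then shrinking $A$. Levin~\cite{Levin} proved the bound under more flexible hypotheses, but in the non-abelian case with an error that depends on the number of anyon types. Since we will apply it to a growing number of copies, we need a version without error.

\begin{lem}\label{lem:robust}
Let $\psi$ have topological entropy $\gamma$, let $\xi$ be any state, and let $W$ be a circuit of range at most $R$, where $R\geq1$ is an integer. If $\ell\geq10R$ is even, then for every $\ell$-array with $M$ annuli
\[
 I(A:C|B)_{W(\psi\otimes\xi)}\geq2\gamma M .
\]
\end{lem}

\begin{proof}
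For the annulus $[0,3\ell)^2\setminus[\ell,2\ell)^2$, put $x_0=\ell/2$ and $y_0=3\ell/2$, and define
\begin{align*}
 \Sigma&=\text{the ring of boundary sites of the square }[\ell/2,5\ell/2]^2,\\
 a&=\{(x_0,y_0)\},\\
 J&=[0,\ell)\times[y_0-R-1,\,y_0+R+1],\\
 K&=\{x_0\}\times[y_0-2R-1,\,y_0+2R+1].
\end{align*}
Thus $J$ is a horizontal band across the left block of $A$, and $K$ is a vertical piece of the ring which extends beyond that band. We use the same letters for the unions of the corresponding sets over all $M$ annuli. Since $\ell\geq10R$,
\begin{equation}\label{eq:geometry}
 a\subset\Sigma\cap J\subset K,\qquad K^{+R}\subset A,\qquad(\Sigma\setminus K)^{+R}\subset(A\cup B\cup C)\setminus J .
\end{equation}
For a set $X$ we write $X_\psi$ for the subsystem of the first layer of the stack in $X$.

\emph{Undoing the circuit near $K$.} Going through the layers of $W$ in order, mark each gate which meets $K$ or an earlier marked gate. The marked gates are supported in $K^{+R}$, and they can be commuted to the end of the circuit. Let $W'$ be the circuit of unmarked gates, and let $\rho=W'(\psi\otimes\xi)$. The states $\rho$ and $W(\psi\otimes\xi)$ differ by a unitary supported in $A$, so they have the same value of $I(A:C|B)$. The circuit $W'$ has range at most $R$ and fixes all observables in $K$.

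\emph{Shrinking $A$.} Let $E$ be the subsystem formed by both layers in $(A\cup B)\setminus J$, together with $((\Sigma\cap J)\setminus a)_\psi$. It is the product of $B$ and a subsystem $E_A$ of $A$ which commutes with $a_\psi$. By monotonicity and the chain rule,
\begin{equation}\label{eq:chain}
 I(A:C|B)_\rho\geq I(a_\psi E_A:C|B)_\rho\geq I(a_\psi:C|E)_\rho=S(a_\psi|E)_\rho-S(a_\psi|EC)_\rho .
\end{equation}

\emph{Comparison with $\psi$.} Define
\[
 D=\Sigma\setminus a,\qquad G=\big((A\cup B)\setminus J\big)^{+R}\cup\big((\Sigma\cap J)\setminus a\big).
\]
Both are disjoint from $a$. By~\eqref{eq:geometry} and the fact that $W'$ is trivial in $K$, the subsystem $W'(D_\psi)$ is contained in $EC$. As $\rho\circ W'=\psi\otimes\xi$, this gives
\[
 S(a_\psi|EC)_\rho\leq S(a_\psi|W'(D_\psi))_\rho=S(a|D)_\psi .
\]
In the same way, $W'^{-1}(E)$ is contained in the subsystem of both layers in $G$. The second layer is independent of the first in $\psi\otimes\xi$, so
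\[
 S(a_\psi|E)_\rho\geq S(a|G)_\psi .
\]

The four sets $D$, $D\cup a$, $G$ and $G\cup a$ are regular. For each site of $a$, both $D$ and $G$ contain its upper and lower neighbours, and neither contains its left or right neighbour. The edge terms of~\eqref{eq:strict} are therefore the same in $S(a|G)_\psi$ and in $S(a|D)_\psi$. Adding a site of $a$ to $D$ closes a ring, which raises the number of boundary curves by one. Adding it to $G$ joins the separate upper and lower parts of a thickened left column, which lowers that number by one. Hence $S(a|G)_\psi-S(a|D)_\psi=2\gamma M$, and the claim follows from~\eqref{eq:chain}.
\end{proof}

By reusing the catalyst, we find that its conditional mutual information grows linearly with the scale.

\begin{cor}\label{cor:linear}
Let $\psi_0,\psi_1$ have topological entropies $\gamma_0,\gamma_1$, and let $\chi$ catalyse $\psi_0\to\psi_1$ with a circuit of range at most $r$, where $r\geq1$ is an integer. If $\ell\geq10r$ is even, then for every $\ell$-array with $M$ annuli
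\[
 I(A:C|B)_\chi\geq\frac{|\gamma_1-\gamma_0|}{10\,r}\,\ell M .
\]
\end{cor}

\begin{proof}
By Remark~\ref{rem:phase} we may assume $\gamma_1\geq\gamma_0$. Let $n=\lfloor\ell/10r\rfloor$, so that $n\geq\ell/20r$. Apply the catalytic circuit to $n$ copies of $\psi_0$ in succession, and invert the result. This gives a circuit $W$ of range at most $nr$ with
\[
 \psi_0^{\otimes n}\otimes\chi=W(\psi_1^{\otimes n}\otimes\chi).
\]
By~\eqref{eq:LW}, the conditional mutual information of the left-hand side is $2n\gamma_0M+I(A:C|B)_\chi$. By Lemma~\ref{lem:robust}, that of the right-hand side is at least $2n\gamma_1M$.
\end{proof}

\subsection{A sum rule over length scales}

In this subsection $\chi$ is an arbitrary state, and $\ell$, $L$ and $N$ are powers of two with $\ell\leq L\leq N/2$. Let $\Lambda=[0,N)^2$. We identify $\Lambda$ with $\Z_N^2$ in order to translate its subsets; no periodicity of $\chi$ is assumed. For $X\subset\Lambda$, let
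\[
 F(X)=I(X:\Lambda\setminus X)_\chi=S(X)+S(\Lambda\setminus X)-S(\Lambda).
\]
This function is non-negative, submodular, invariant under taking complements, and zero on the empty set. In particular it is subadditive. Define the stripe patterns
\[
 Y_\ell=\{x\in\Z_N:x\bmod2\ell\in[0,\ell)\},\qquad V_\ell=Y_\ell\times\Z_N,\qquad H_\ell=\Z_N\times Y_\ell ,
\]
and the square $Q_L=[0,L)^2$. Writing $\mathbb{E}_v$ for the average over $v\in\Z_N^2$, we set
\[
 \Theta_\ell=N^{-2}\,\mathbb{E}_v\,I\big((V_\ell\setminus H_\ell)+v:(H_\ell\setminus V_\ell)+v\,\big|\,(V_\ell\cap H_\ell)+v\big)_\chi .
\]
This is the conditional mutual information per site of a grid with mesh $2\ell$. The following inequality is in the spirit of the entropic proof of the $F$-theorem~\cite{CH}, in that it applies strong subadditivity to many displaced copies of a region. It needs no symmetry of the state.

\begin{prop}\label{prop:sumrule}
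For every state $\chi$,
\[
 \sum_{\ell=1,2,4,\dots,L}\ell\,\Theta_\ell\leq\frac1L\,\mathbb{E}_v\,F(Q_L+v).
\]
\end{prop}

We first prove a one-dimensional statement.

\begin{lem}\label{lem:stripes}
Let $f$ be a translation invariant submodular function on the subsets of $\Z_N$ with $f(\emptyset)=0$. If $4\ell$ divides $N$, then
\[
 f(Y_{2\ell})\geq\tfrac12f(Y_\ell)+\tfrac14f(\Z_N).
\]
\end{lem}

\begin{proof}
Let $X_i=\{x:x\bmod4\ell\in[0,i\ell)\}$, so that $X_2=Y_{2\ell}$. Submodularity for the pairs $(X_2,X_2+\ell)$, $(X_1,X_1+2\ell)$ and $(X_3,X_3+2\ell)$ gives, respectively,
\[
 2f(X_2)\geq f(X_1)+f(X_3),\qquad2f(X_1)\geq f(Y_\ell),\qquad2f(X_3)\geq f(Y_\ell)+f(\Z_N).
\]
Insert the last two inequalities into the first.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sumrule}]
The function $\mu(X)=N^{-2}\,\mathbb{E}_vF(X+v)$ has all the properties listed for $F$, and it is translation invariant. Put
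\[
 v_\ell=\mu(V_\ell),\qquad h_\ell=\mu(H_\ell),\qquad s_\ell=\mu(V_\ell\cap H_\ell),\qquad T_\ell=v_\ell+h_\ell-2s_\ell .
\]
The complements of $V_\ell$ and $H_\ell$ are their translates by $(\ell,\ell)$. Hence $\mu(V_\ell\cup H_\ell)=s_\ell$, and
\[
 T_\ell=\mu(V_\ell)+\mu(H_\ell)-\mu(V_\ell\cap H_\ell)-\mu(V_\ell\cup H_\ell).
\]
In this combination the terms $S(X)$ in the definition of $F$ produce $\Theta_\ell$. For the same reason as before, so do the terms $S(\Lambda\setminus X)$. Thus $T_\ell=2\Theta_\ell\geq0$.

Let $\ell<L$. Lemma~\ref{lem:stripes} applies to $\mu(X\times X')$ as a function of either factor. When the other factor is $\Z_N$, we obtain from $\mu(\Lambda)=0$ that
\begin{equation}\label{eq:monotone}
 v_{2\ell}\geq\tfrac12v_\ell,\qquad h_{2\ell}\geq\tfrac12h_\ell .
\end{equation}
Applying it to the two factors of $Y_{2\ell}\times Y_{2\ell}$ in turn, we obtain
\[
 s_{2\ell}\geq\tfrac12\mu(Y_\ell\times Y_{2\ell})+\tfrac14h_{2\ell}\geq\tfrac14s_\ell+\tfrac18v_\ell+\tfrac14h_{2\ell}.
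\]
In terms of $T_\ell$, this reads
\[
 T_{2\ell}\leq\tfrac14T_\ell+\big(v_{2\ell}-\tfrac12v_\ell\big)+\tfrac12\big(h_{2\ell}-\tfrac12h_\ell\big).
\]
Set $t_\ell=\ell\,T_\ell$ and $e_\ell=\ell(v_\ell+h_\ell)$. Multiplying by $2\ell$ and using~\eqref{eq:monotone}, we arrive at
\[
 t_{2\ell}\leq\tfrac12t_\ell+e_{2\ell}-e_\ell .
\]
Moreover $t_1\leq e_1$, since $s_1\geq0$. Summation gives $\sum_{\ell\leq L}t_\ell\leq\frac12\sum_{\ell\leq L}t_\ell+e_L$, which is to say $\sum_{\ell\leq L}\ell\,\Theta_\ell\leq e_L$.

Finally, each of $V_L$ and $H_L$ is a union of $N^2/2L^2$ translates of $Q_L$. By subadditivity, $e_L\leq N^2\mu(Q_L)/L=L^{-1}\mathbb{E}_vF(Q_L+v)$.
\end{proof}

\subsection{The lower bound}

\begin{thm}[Theorem~\ref{C}]\label{thm:C}
Let $\psi_0,\psi_1$ have topological entropies $\gamma_0,\gamma_1$, and let $\chi$ catalyse $\psi_0\to\psi_1$ with a circuit of range at most $r$, where $r\geq1$ is an integer. Then, for every power of two $L\geq10r$,
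\[
 \liminf_{N=2^j\to\infty}\ \frac1{N^2}\sum_{v\in[0,N)^2}I\big(Q_L+v:(Q_L+v)^c\big)_\chi\ \geq\ \frac{|\gamma_1-\gamma_0|}{160\,r}\,L\log_2\frac{L}{10\,r}.
\]
\end{thm}

\begin{proof}
Let $\ell\in[10r,L]$ be a power of two, let $N\geq8L$, and fix $v$. As a subset of the plane, $(V_\ell\cap H_\ell)+v$ consists of the parts within $\Lambda$ of $\ell\times\ell$ blocks repeated with period $2\ell$. Among the $\ell$-annuli which lie in $\Lambda$ and have such blocks as corners, choose a square pattern with period $4\ell$. It can be chosen with $M\geq(N/4\ell-1)^2$ members. These annuli and the remaining blocks form an $\ell$-array with
\[
 A\subset(V_\ell\setminus H_\ell)+v,\qquad C\subset(H_\ell\setminus V_\ell)+v,\qquad B=(V_\ell\cap H_\ell)+v .
\]
By monotonicity and Corollary~\ref{cor:linear},
\begin{equation}\label{eq:theta}
 \ell\,\Theta_\ell\geq\frac{|\gamma_1-\gamma_0|}{10\,r}\Big(\frac14-\frac\ell N\Big)^2 .
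\end{equation}
There are at least $\log_2(L/10r)$ such values of $\ell$, and all other $\Theta_\ell$ are non-negative. Proposition~\ref{prop:sumrule} therefore yields the claimed bound for $\liminf_N\mathbb{E}_vF(Q_L+v)$.

If $Q_L+v$ does not wrap around $\Lambda$, then $F(Q_L+v)$ is at most the mutual information between this square and its complement in the plane. The fraction of $v$ for which it wraps is at most $2L/N$. These terms do not affect the limit, since $F(Q_L+v)$ is bounded independently of $N$.
\end{proof}

\begin{rem}
The proof has two further consequences.

(i) It only involves a neighbourhood of $\Lambda$, so it also applies on large tori, provided~\eqref{eq:strict} holds within a contractible patch containing $\Lambda^{+L}$. Take $N=8L$ in~\eqref{eq:theta}. A wrapped square is a union of at most four rectangles. Hence some rectangle with sides at most $L$ has mutual information at least $1/16$ of the bound in Theorem~\ref{thm:C}.

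(ii) If $\psi_1$ is pure and $\gamma_1>\gamma_0$, the bound persists when the circuit may consume fresh ancillas in the state $\zero$ and discard them in any state. By purity, $n$ uses produce $\psi_1^{\otimes n}\otimes\xi$ for some state $\xi$ of the catalyst and the ancillas, and Lemma~\ref{lem:robust} allows any $\xi$.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Levin--Wen models}

Let $\psi$ be the frustration-free ground state of a string-net model of~\cite{LW05} on the honeycomb lattice, whose unit cells we identify with the sites of $\Z^2$. Let $d_i$ be the quantum dimensions of the string types. The toric code~\cite{Kitaev} is the model with two string types of dimension one. We use two published results.

First, K\"onig, Reichardt and Vidal~\cite{KRV} showed that three rounds of $F$-moves, followed by local operations which split off qudits in a product state, map $\psi$ exactly to the ground state of the same model on a honeycomb lattice with $\sqrt3$ times the spacing. After two such steps the lattice of translations is $3\Z^2$. The surviving qudits can be brought to their standard positions by swaps of bounded range with ancillas. Reversing this circuit gives a $(3,1)$-scheme with $\psi_w=\psi$ and the same periodic circuit for all $w$.

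Second, copy the label of each edge to its two endpoints, which is done by a circuit with ancillas. The edges between different unit cells correspond to the edges of $\Z^2$. Levin and Wen~\cite{LW06} computed the entropy of a region in the resulting state as a constant for each cut edge, minus $\log\sum_id_i^2$ for each boundary curve. This is~\eqref{eq:strict} with $\gamma=\log\sum_id_i^2$, which is positive as soon as there is a non-trivial string type.

\begin{cor}[Corollary~\ref{D}]\label{cor:D}
Let $\psi$ be the ground state of a non-trivial Levin--Wen model.
\begin{enumerate}
\item There is a pure catalyst for $\psi$ with $I(Q:Q^c)\leq2S(Q)\leq CL\log L$ for all squares $Q$ of side $L\geq2$. There is also a translation invariant catalyst.
\item For every catalyst for $\psi$ there is a $c>0$ such that, for all large powers of two $L$, some square $Q$ of side $L$ has $I(Q:Q^c)\geq cL\log L$.
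\item No thermodynamic limit of Gibbs states of a bounded finite-range interaction at a fixed positive temperature is a catalyst for $\psi$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Theorems~\ref{thm:A} and~\ref{thm:B} and Proposition~\ref{prop:TI}, with $d=2$, $\lambda=3$ and $b=1$. Part (ii) follows from Theorem~\ref{thm:C} and Remark~\ref{rem:phase}. For (iii), finite-volume Gibbs states of such an interaction satisfy $I(Q:Y)\leq CL$ for all $Y$ disjoint from $Q$, uniformly in the volume~\cite{WVHC}. This bound passes to the limit and contradicts (ii).
\end{proof}

\begin{rem}
The preprint~\cite{OAI} proves $S(X)\leq C|\partial X|$ for the unique ground state of a finite-range Hamiltonian on a finite part of $\Z^2$, with $C$ depending only on the gap, the range, the interaction strength and the on-site dimension. Given this result, (ii) also excludes all limits of such ground states with uniform parameters.

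Theorem~\ref{thm:C} applies to pairs of models as well. Any two Levin--Wen states are related by a catalyst, namely the stack of their two catalysts. A catalyst obeying the area law can only exist if they have the same value of $\sum_id_i^2$. The example from~\cite{SSC} quoted in the introduction shows that it need not preserve the anyon theory itself.
\end{rem}

\subsection{Finite gauge theories}

Let $G$ be a finite group and $d\geq2$. Place a copy of $\mathbb{C}[G]$ on each oriented edge $(x,x+e_j)$ of $\Z^d$. Let $\psi_G$ be the unique state which has trivial holonomy around every plaquette and is fixed by every local gauge transformation. For $d=2$ this is the quantum double state of~\cite{Kitaev}, whose renormalization was described in~\cite{AV}. We recall a form of the argument which works in every dimension.

The map $\pi(x)=\lfloor x/2\rfloor$ sends each edge to a point or to an edge. Starting from $\delta_2\psi_G$, label the edges of the first kind by the identity, and those of the second kind by a copy of the label of their image. This is done by controlled multiplications and swaps, and it preserves flatness. For each $x\notin2\Z^d$, prepare an ancilla in the uniform superposition of all $h_x\in G$, and apply the gauge transformation $h_x$ at $x$. The value of $h_x$ can then be read off from the labels along a fixed path from $2\pi(x)$ to $x$ within the block $\pi^{-1}(\pi(x))$. The ancilla can therefore be reset by a local gate.

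The resulting state is flat and is fixed by the gauge transformations at all $x\notin2\Z^d$. It is also fixed by those which are constant on a block, because they descend to the coarse lattice. These two families generate all local gauge transformations, so the state is $\psi_G$. We have found a $(2,1)$-scheme, and Theorems~\ref{thm:A} and~\ref{thm:B} give the following.

\begin{prop}
For every finite group $G$ and every $d\geq2$, the state $\psi_G$ has a pure catalyst. For $d\geq3$ it has a pure catalyst with $S(Q)\leq CL^{d-1}$ for all cubes $Q$ of side $L$.
\end{prop}

The forced violation of the area law in Theorem~\ref{thm:C} is therefore special to the plane.

\subsection{Fracton models}

Haah~\cite{Haah} proved that a circuit maps his cubic code to the stack of a cubic code and a second stabilizer model, both with twice the lattice spacing, up to qubits in a product state. Another circuit maps the second model to two copies of itself with twice the spacing. This is a $(2,2)$-scheme for the frustration-free ground state on $\Z^3$.

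Similarly, doubling the spacing of the X-cube model in all three directions returns the X-cube model and a state $\tau$ made of three orthogonal families of toric code planes~\cite{SSWC,DSWC}. Separating even from odd planes and renormalizing each plane maps $\tau$ to two dilated copies of itself. This is again a $(2,2)$-scheme. Since $2<2^{3-1}$, Theorems~\ref{thm:A} and~\ref{thm:B} apply to both models.

\begin{prop}
The ground states of Haah's cubic code and of the X-cube model on $\Z^3$ have pure catalysts with $S(Q)\leq CL^2\log L$ for all cubes $Q$ of side $L\geq2$.
\end{prop}

We do not know whether the logarithm is necessary for these two models. We also leave open whether the toric code has a catalyst which is both pure and translation invariant.

\end{document}
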